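\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\title{Beyond the secant condition: local stability implies global
stability for the Goodwin oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a locally asymptotically stable equilibrium of the
three-variable Goodwin oscillator is globally asymptotically stable, for all
degradation rates and all Hill exponents $m\ge1$. The model has a periodic
orbit exactly when its linearization has an eigenvalue with positive real
part. The proof uses passivity inequalities for logarithmic derivatives,
which remain valid up to the Routh--Hurwitz threshold.
\end{abstract}

\section{Introduction}

The standard model of a biochemical negative feedback loop is the
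{\em Goodwin oscillator\/} \cite{Goodwin,Griffith}:
\begin{equation}\label{sys}
\dot x_1=f(x_3)-a_1x_1,\qquad \dot x_2=x_1-a_2x_2,\qquad \dot x_3=x_2-a_3x_3 .
\end{equation}
Here $a_i>0$, and $f$ is a decreasing function, classically $V/(1+y^m)$.
(Production constants in the last two equations can be scaled into $f$.)
The linearization at the equilibrium is Hurwitz if and only if its loop gain
$g$ satisfies
\begin{equation}\label{RH}
g\;<\;k:=\frac{(a_1+a_2)(a_1+a_3)(a_2+a_3)}{a_1a_2a_3}\,.
\end{equation}
The least value of $k$ is $8=(\sec\frac\pi3)^3$, and $g<8$ is the
{\em secant condition\/} \cite{TO,Thron}. When $g>k$, the classical model has a
periodic orbit \cite{HTW}. It is an old question whether it can also oscillate
when its equilibrium is stable.

Global stability has been proved under various stronger assumptions:
small-gain conditions \cite{Allwright,BM}, generalized Bendixson criteria
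\cite{Sanchez}, and the passivity versions of the secant condition due to
Sontag \cite{Sontag} and to Arcak and Sontag \cite{AS}. The passivity results
replace $g$ by a sector bound for $f$, which is in general larger, and they
replace $k$ by $8$. The gap between the local and the global conditions is
discussed in \cite{TPC}; see \cite{KGM} for recent work on the unstable case.

This paper closes the gap. We show that (\ref{RH}) itself implies global
stability, for a class of functions $f$ that contains the Hill functions.

Several ingredients have known antecedents. The ordering lemma below is a form
of Hirsch's non-ordering principle \cite{Hirsch,Smith}. We use it as one uses
the multipliers of Popov and of Zames and Falb \cite{ZF}. The comparison of $f$
with a power function resembles the enveloping arguments used with the
Schwarzian derivative \cite{Allwright,LTT}. Storage functions of the form
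``monomial times affine function'' are familiar for Lotka--Volterra equations
\cite{ZZ}. The new step is the construction of such functions, with suitable
corrections, that lose nothing at the gain $k$.

Section~\ref{s2} states the result and Section~\ref{s3} comments on its scope.
The proof is in Section~\ref{s4}, and Section~\ref{s5} treats Hill functions.

\section{Notations, Definitions, and Statement of Main Result}\label{s2}

Let $f:[0,\infty)\to(0,\infty)$ be of class $C^1$, with $f'<0$ on $(0,\infty)$.
Solutions of (\ref{sys}) that start in $\R^3_+$ stay there and are bounded.
With $y=x_3$ and $D=d/dt$, the system reads
\[
P(D)y=f(y),\qquad P(s)=(s+a_1)(s+a_2)(s+a_3)=s^3+bs^2+es+\Pi .
\]
There is a unique equilibrium, given by $f(y^*)=\Pi y^*$. The {\em local gain\/}
and the {\em critical gain\/} are
\[
g=|f'(y^*)|/\Pi,\qquad k=be/\Pi-1 .
\]
This $k$ is the number in (\ref{RH}), and $P(s)+k\Pi=(s+b)(s^2+e)$.

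We call $f$ {\em admissible\/} if the function $|f'|^{-1/(1+g)}$ is convex on
$(0,\infty)$ and is not constant on any neighborhood of $y^*$. Periodic
solutions are always understood to be nonconstant, and $\oint$ denotes the time
integral over a period.

\medskip\noindent
{\bf Theorem.}
Let $a_1,a_2,a_3>0$ be arbitrary and let $f$ be admissible. If $g\le k$, then
(\ref{sys}) has no periodic solution. If the equilibrium is locally
asymptotically stable, in particular if $g<k$, then it is globally
asymptotically stable in $\R^3_+$.

\medskip\noindent
{\bf Corollary.}
Let $f(y)=V/(1+y^m)$, with $V>0$ and $m\ge1$. Then local asymptotic stability of
the equilibrium implies global asymptotic stability. A periodic solution exists
if and only if
\[
m>k\qquad\hbox{and}\qquad
\frac V{a_1a_2a_3}>\frac m{m-k}\Bigl(\frac k{m-k}\Bigr)^{1/m}.
\]

\section{Extensions}\label{s3}

Apart from one elementary case, admissibility serves only to produce
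inequality (\ref{L}) below. The proof therefore also excludes periodic
solutions for every $f$, of whatever shape, that satisfies
$-yf'(y)\le kf(y)$ for all $y>0$. This is a logarithmic form of Kalman's
conjecture for (\ref{sys}), with the exact rate-dependent constant.

The theorem concerns loops with three stages. We make no claim about longer
loops, or about the number of periodic orbits when $g>k$.

\section{Proof of Main Result}\label{s4}

After the substitution $x_2\mapsto-x_2$, system (\ref{sys}) is competitive on a
convex set. A compact limit set of a three-dimensional competitive system that
contains no equilibrium is a periodic orbit \cite[Ch.~3, Theorem~4.1]{Smith}. An
$\omega$-limit set that contains an asymptotically stable equilibrium reduces
to that point, and local stability implies $g\le k$. So it suffices to prove the
first assertion. We assume that $g\le k$ and that $y$ is a periodic solution,
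and we derive a contradiction.

\subsection{An ordering property}

{\bf Lemma 1.}
Let $\Delta$ be the difference of two distinct solutions of $P(D)y=f(y)$, each
periodic or constant. Let $\alpha,\alpha'$ be two of the three rates. At every
zero of $\Delta$, the numbers $\dot\Delta$ and
$\ddot\Delta+(\alpha+\alpha')\dot\Delta$ are nonzero and have the same sign.

\medskip\noindent
{\em Proof.}
We have $P(D)\Delta=-q(t)\Delta$ with $q\ge0$. Consider the vector
\[
\bigl((D+\alpha')(D+\alpha)\Delta,\ -(D+\alpha)\Delta,\ \Delta\bigr).
\]
It never vanishes. In reversed time it solves a linear system whose matrix is
nonnegative and has the three rates on its diagonal. If it ever belonged to
$\R^3_+$ or $-\R^3_+$, it would grow exponentially in reversed time. But it is
bounded. $\Box$

\medskip
Since $\oint(f(y)-\Pi y)=0$, the function $y-y^*$ changes sign. By Lemma~1, its
zeros are simple.

\subsection{A change of origin}

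The convex function $\phi=|f'/f'(y^*)|^{-1/(1+g)}$ lies above a line
$Y=1+\lambda(y-y^*)$.

Suppose that $\lambda=0$, so that $|f'|\le k\Pi$. Multiplying the equation by
$\dot y$ and by $\ddot y$ gives $\oint\ddot y^2=e\oint\dot y^2$ and
$b\oint\ddot y^2=\oint(\Pi+|f'(y)|)\dot y^2$. Hence
$\oint(k\Pi-|f'(y)|)\dot y^2=0$. Then $f'$ is constant near $y^*$, which is
excluded.

So $\lambda\ne0$, and we take $Y$ as a new variable. It satisfies $P(D)Y=U(Y)$,
where
\[
U(Y)=\Pi+\lambda\bigl(f(y)-f(y^*)\bigr)=\Pi\Bigl(1+g\int_Y^1\phi^{-1-g}\Bigr)
\]
and $\phi$ is now viewed as a function of $Y$. For $Y\ge1$, the bound
$\phi\ge Y$ gives $U/\Pi\ge Y^{-g}\ge Y\phi^{-1-g}$. For $0<Y\le1$, convexity
shows that $\phi/Y$ is nonincreasing, and so
\[
U/\Pi\ge1+(Y/\phi)^{1+g}(Y^{-g}-1)\ge Y\phi^{-1-g}.
\]
In both cases $gU\ge-YU'>0$. We rename $Y$ as $y$. Then $P(D)y=U(y)$, the
function $U$ is decreasing, the equilibrium is $y=1$, and
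\begin{equation}\label{L}
U(y)>0,\qquad U'(y)+kU(y)/y\ge0\qquad\hbox{for $y>0$ in the domain of $U$.}
\end{equation}
Lemma~1 is unaffected by affine changes of variable.

The periodic solution is positive in the new coordinate. Indeed, when $y$
crosses $1$ upwards, Lemma~1 shows that $y$, $(D+\alpha)y$ and
$(D+\alpha')(D+\alpha)y$ are positive. These are the states of a cascade whose
input is positive as long as $y>0$, so they stay positive forever.

\subsection{The strategy}

Call a periodic $C^4$ function $y$ a {\em positive signal\/} if $u:=P(D)y>0$. All
the intermediate variables of the cascade, in any order of the factors of $P$,
are then positive. Put
\[
v=\dot y/y,\qquad r=\dot u/u+kv .
\]
We will construct functions $W\ge0$ and $\Phi$ of $y$ and its derivatives such
that every positive signal satisfies the passivity inequality
\begin{equation}\label{loop}
\oint W\;\le\;\oint\Phi\,u\,r .
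\end{equation}
We will also show that our periodic solution has the following property. Let
$t_-$ be a time at which $y$ crosses a regular value downwards, and let $t_+$ be
the next time at which $y$ takes that value. Then
\begin{equation}\label{ord}
\Phi(t_+)<\Phi(t_-).
\end{equation}
For this solution, $ur=(U'+kU/y)\dot y$. Changing variables from $t$ to $y$, and
using Sard's theorem, the right-hand side of (\ref{loop}) becomes
\[
\int\bigl(U'(y)+kU(y)/y\bigr)\sum\bigl(\Phi(t_+)-\Phi(t_-)\bigr)\,dy ,
\]
where the sum is over the downward crossings of the level $y$ in one period.
Therefore (\ref{L}), (\ref{loop}) and (\ref{ord}) together imply
\begin{equation}\label{end}
W\equiv0,\qquad r\equiv0 .
\end{equation}

Rescale time so that the rates are $1\le c\le a$. The construction depends on
the sign of
\begin{equation}\label{O}
\begin{aligned}
\cO&=(1+a)(2c+a)^2-c(c+a)(c+2)(1+2a)\\
&=a^2d-c\bigl[a(2c^2+c-2)-c(2-c)\bigr],\qquad d:=a+1-2c^2 .
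\end{aligned}
\end{equation}

\subsection{The case $\cO\le0$}

We first reduce to $\cO=0$. Increase $\Pi$, keeping $b$ and $e$ fixed. The middle
rate decreases until it meets the smallest one. There the normalized rates have
$c=1$, and $\cO=(a+1)(a-1)^2\ge0$. So $\cO$ vanishes for some
$\tilde\Pi\ge\Pi$, with critical gain $\tilde k\le k$.

The function $F=\Pi y-U$ has the sign of $y-1$, and the second inequality in
(\ref{L}) reads $F'+kF/y\le be$. Put
\[
\tilde y=1+(y-1)k/\tilde k,\qquad \tilde U=\tilde\Pi\tilde y-Fk/\tilde k .
\]
Then $\tilde P(D)\tilde y=\tilde U$. For $\tilde y>0$ we have $y>0$ and
$F/\tilde y\le F/y$, which gives $\tilde U'+\tilde k\tilde U/\tilde y\ge0$. Also,
$\tilde U>0$ for $0<\tilde y\le1$ because $F\le0$, and for $\tilde y\ge1$ because
$\tilde y^{\tilde k}\tilde U$ is nondecreasing. Thus (\ref{L}) persists.

The sum of the smallest and largest rates has not decreased. So the conclusion
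of Lemma~1 holds for this pair of new rates, and $\tilde y>0$ follows as before.
Monotonicity of $\tilde U$ will not be needed. We drop the tildes and normalize
time again.

Order the cascade so that its rates are $(\alpha_1,\alpha_2,\alpha_3)=(c,1,a)$.
That is, let $x_3=y$, $x_2=(D+a)y$, $x_1=(D+1)x_2$ and $x_0=u$. For a positive
signal, put $v_j=\dot x_j/x_j$ and $\zeta_j=v_j/\alpha_j$, $j=1,2,3$. Then
$1+\zeta_j=x_{j-1}/(\alpha_jx_j)$, and the logarithmic derivatives of these three
quantities form the vector
\[
J\zeta+(r,0,0)^T,\qquad J\zeta:=(-kv_3-v_1,\ v_1-v_2,\ v_2-v_3)^T .
\]
The matrix $J$ has the eigenvalues $s=\pm i\sqrt e,\,-b$, with eigenvectors
$q(s)=((s+1)(s+a),\ c(s+a),\ c)^T$. Define the positive definite matrix
\[
\Gamma={\rm Re}\bigl[q(i\sqrt e)\,q(i\sqrt e)^*\bigr]+\mu\,q(-b)q(-b)^T,\qquad
\mu=\frac{c(1+2a)}{(1+c)(2c+a)} .
\]
In the metric $\Gamma^{-1}$, the matrix $J$ is the orthogonal sum of a
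skew-symmetric block and the scalar $-b$. Hence, for some $C>0$,
\begin{equation}\label{sq}
\zeta^T\Gamma^{-1}J\zeta=-C\sigma^2,\qquad
\sigma=av_1-a(1+a)v_2+(a^2+e)v_3 .
\end{equation}
The off-diagonal entries of $\Gamma$ are
\begin{gather*}
\Gamma_{23}=c^2[a-\mu(1+c)],\qquad
\Gamma_{13}=c[\mu(a+c)(1+c)-c(1+a)],\\
\Gamma_{12}=c(a+c)[1+a-\mu(1+c)^2].
\end{gather*}
The first two are equal by the choice of $\mu$, and the third equals them
because $\cO=0$. Their common value is $\lambda_0=c^2(a^2-c)/(2c+a)\ge0$. Put
$\lambda_j=\Gamma_{jj}-\lambda_0$. Comparing the entries of $q$ gives
$\Gamma_{11}>\Gamma_{22}>\Gamma_{33}$. So $\lambda_1>0$ and $\lambda_2>\lambda_3$.
Let $\pi=(\pi_1,\pi_2,\pi_3)^T$, where
\[
\pi_j=\frac1{\det\Gamma}\prod_{0\le l\le3,\ l\ne j}\lambda_l,
\qquad\hbox{and let}\qquad
M=(uy^k)^{\pi_1}\prod_{j=1}^3(1+\zeta_j)^{-\pi_j}.
\]
Differentiation gives
\[
\frac d{dt}\bigl[M(1+\pi^T\zeta)\bigr]
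=M\bigl[\zeta^T({\rm diag}\,\pi-\pi\pi^T)J\zeta+\pi_1(1+\zeta_1)r\bigr].
\]
By the Sherman--Morrison formula,
${\rm diag}\,\pi-\pi\pi^T=\pi_1\lambda_1\Gamma^{-1}$. If no $\lambda_l$ vanishes, we
integrate and divide by $\pi_1$:
\[
\oint M\bigl[\lambda_1\zeta^T\Gamma^{-1}J\zeta+(1+\zeta_1)r\bigr]=0 .
\]
Moreover, the coefficient of $\zeta_1^2$ in $\lambda_1\zeta^T\Gamma^{-1}J\zeta$ is
$-c(1+\pi_2-\pi_1)$. These two facts hold for arbitrary nonzero $\lambda_l$ with
$\det\Gamma\ne0$. By continuity they also hold when some $\lambda_l$ vanish.

By (\ref{sq}) we obtain (\ref{loop}), with $W=\lambda_1CM\sigma^2$ and with $\Phi$
a positive multiple of
\[
y^{k\pi_1+\pi_3}\,x_1^{-(1+\pi_2-\pi_1)}\,x_2^{-(\pi_3-\pi_2)} .
\]
Here $1+\pi_2-\pi_1>0$ by (\ref{sq}), and
$\pi_3-\pi_2=\lambda_0\lambda_1(\lambda_2-\lambda_3)/\det\Gamma\ge0$. Lemma~1,
applied to $y(t_++\cdot)-y(t_-+\cdot)$, shows that $x_1$ and $x_2$ are larger at
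$t_+$ than at $t_-$. This proves (\ref{ord}).

By (\ref{end}), $\sigma\equiv r\equiv0$. At a critical point of $y$ we thus have
$v_3=0$ and $v_1=(1+a)v_2$, and
\[
0=\dot\sigma+b\sigma=-av_1^2-a(1+a)v_2(v_1-v_2)=-a(1+a)(1+2a)v_2^2 .
\]
So $v_1=v_2=v_3=0$ and the solution is an equilibrium, a contradiction.

\subsection{The case $\cO>0$: an identity}

We now use two orderings of the cascade at once. By (\ref{O}), we have
$a>2c^2-1\ge c$. Put
\[
S=a+c,\qquad\rho=(1+a)(1+c),\qquad\theta=c/a,\qquad\delta=1/c-1/a .
\]
Then $\Pi=ac$, $b=1+S$, $e=S+\Pi=\rho-1$ and $k=\rho S/\Pi$.

The index $s$ runs over $\{a,c\}$. We write $\av{\cdot}$ for the mean with
weights $p_a+p_c=1$, where the weights are determined by
\[
\tau:=\av{1/s}=\frac{e(b+3\Pi)}{\Pi b(b+e)} .
\]
Thus $\bar a:=\av s=S-\Pi\tau$. Define further
\[
R=\frac{Sb^2}\Pi-b-3-2e-\frac{2b^2}e
 =\frac{(a+1)d}c+2c+\frac{(1+c)^2}a-\frac{2b^2}e ,
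\]
\[
A=\frac R{b^2+e},\qquad N=1-\frac{(1-A)e}b,\qquad B=\frac{N-A}\rho,\qquad
T=\frac{1-N}{\rho\bar a/\Pi-1},
\]
\[
\Theta=\frac{AT}\rho,\qquad K=\frac{k+A(S-1)}\rho-B,\qquad
n=A(1+bT),\qquad j=A+b\Theta,
\]
\[
\eps_a=p_aT(N/\rho-\delta),\qquad\eps_c=p_cT(N/\rho+\delta).
\]
The values of $\tau$ and $A$ are chosen to solve the following equations, in
which $Q:=-\rho B/T=(\Pi-1)(\rho\bar a/\Pi-1)/e$:
\begin{align}
k-N-bA-2\rho\tau&=Q,\label{i1}\\
\bar a-\tau+SB-A&=Q,\label{i2}\\
A(S+3)+2\rho/\Pi-\tau\bigl(A(e-1)+k+N\bigr)&=Q(A+B).\label{i3}
\end{align}
Each is linear in $A$, and becomes an identity of rational functions of $S$ and
$\Pi$ upon substitution. Equation (\ref{i1}) says that
$\eps_a+\eps_c=B-b\Theta$.

\medskip\noindent
{\bf Lemma 2.}
Let $\kappa=k/(k-2)$. Then $\kappa\le\min\{4/3,\,1+\theta\}$, and:
\begin{itemize}
\item[(a)] $1/2<p_a<1$ and $\bar a\ge a/(1+\theta)^2$;
\item[(b)] $-1/e\le A<1/c$, \ $-\Pi/b\le N\le A$, \ and $B\le0$;
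\item[(c)] $0<\bar aT\le\kappa\Pi/b$ and $bT/\rho\le1/3$;
\item[(d)] $0<cK\le3/2+\theta$;
\item[(e)] $\eps_a\le0$ and $\eps_a+\eps_c\le0$.
\end{itemize}

\noindent
{\em Proof.}
The bounds on $\kappa$ follow from $k\ge8$ and $k-2\ge a(1+1/c)$.

(a) It suffices to show that $c<\Pi\tau<S/2$ and $\Pi\tau\le3\Pi/S$. First,
\[
e(b+3\Pi)-cb(b+e)=e(2ac+a+1-c^2)-cb^2\ge c[(2a+1)e-b^2]>0,
\]
because $b\le2a+1$ and $b<e$. Next, let $\xi=a+c-2$ and $\nu=(a-1)(c-1)$. Since
$a-1\ge4(c-1)$, we have $\nu\le4\xi^2/25$. Therefore
\[
Sb(b+e)-2e(b+3\Pi)=3\xi^3+5\xi^2+\nu(\xi^2-15\xi-24-6\nu)>0 .
\]
The last bound is equivalent to $Seb\le3\Pi(b^2+e)$, and follows from
$e\le3\Pi$.

(b) The first formula for $R$ gives $R<b^2/c$, since $b^2/a\le3b\le b+2e$. The
second, with $e\ge(1+c)a$, gives
\[
eR+b^2+e\ge ad+(2c+1)(1+c)a+(1+c)^2-b^2=ac>0 .
\]
This proves the bounds on $A$. The others follow, using $e\ge b$.

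(c) Use $0<1-N\le\rho/b$ and $\rho\bar a/\Pi\ge k/2$. These give
$\bar aT\le\kappa\Pi/b$, and then $bT/\rho\le2\kappa/k\le1/3$.

(d) We have $\rho K-k=A(S-1)+(1-A)(\Pi-1)/b$, which exceeds $-1$. It increases
with $A$, because $(\Pi-1)/b<c\le S-1$. Taking $A=1/c$, we get
\[
c(\rho K-k)\le S-1+c(c-1)\le S+(c-1)(c^2-1)\le\rho/2 .
\]
Finally, $ck/\rho=1+\theta$.

(e) If $N\le0$, this follows from $p_a>p_c$. If $N>0$, then $A>0$, so
$\eps_a+\eps_c=B-b\Theta<0$, while $\eps_c>0$. $\Box$

\medskip
For a positive signal, let
\[
x=(D+1)y,\quad w=\dot x/x,\quad z=w-\rho v,\quad
Z_s=1+w/s>0,\quad\sigma_s=\dot w/Z_s-z .
\]
The logarithmic derivative of $(D+s)x$ is $v_s=w+(z+\sigma_s)/s$. We have
\begin{equation}\label{dyn}
\begin{gathered}
\dot v=(1+v)(w-v),\qquad \dot w=(s+w)(v_s-w)=u/x-(a+w)(c+w),\\
s\dot v_s=(\Pi+sv_s)(r-kv-v_s).
\end{gathered}
\end{equation}
Introduce
\[
\ell=1+Av+Bw+\Theta\av{\sigma_s},\qquad
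M=y^nx^{-j}Z_a^{-a\eps_a}Z_c^{-c\eps_c},\qquad h=\av{1/Z_s},
\]
\[
\cS=\av{\sigma_s^2/s}+\av{\sigma_s}\sum_s\eps_s\sigma_s,\qquad
\psi(w)=\frac{p_ap_c\delta^2Kw^2}{Z_aZ_c} .
\]
We claim that
\begin{equation}\label{id}
\frac d{dt}(M\ell)=M\Bigl[\Theta\frac hx\,ur-\Theta\cS-T\psi(w)\dot w\Bigr].
\end{equation}
To see this, put $\chi_s=\eps_s+\Theta p_s\Pi/s$. By (\ref{i1}),
\begin{gather*}
\ell=1+(A+\rho\Theta)v+(\chi_a+\chi_c)w+\Theta\av{sv_s},\\
\omega:=\dot M/M=Nv-(A+B)w-\sum_s\eps_s\sigma_s .
\end{gather*}
Differentiate $\ell$ by means of (\ref{dyn}), writing
$\chi_s\dot w=\chi_s(s+w)(v_s-w)$. The terms containing $r$ give $\Theta hur/x$.
The remaining terms that are linear in $(v,w,\sigma_a,\sigma_c)$ add up to
$-\omega$. So $\Theta hur/x-(\dot\ell+\omega\ell)$ is the quadratic form
\[
\Theta\av{sv_s(kv+v_s)}-w\sum_s\chi_s(v_s-w)-(A+\rho\Theta)v(w-v)-\omega(\ell-1).
\]
Its part in $\sigma_a,\sigma_c$ alone is $\Theta\cS$. Its other coefficients are
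\begin{align*}
[v^2]&=A(1-N)-\rho\Theta(\rho\bar a/\Pi-1),\\
[v\sigma_s]&=\Theta p_s(k-2\rho/s-N)+A\eps_s,\\
[w^2]&=\Theta\av{(1+s)^2/s}-\textstyle\sum_s\chi_s/s+B(A+B),\\
[vw]&=-[v^2]-\rho[w^2],\\
[w\sigma_s]&=\Theta p_s(2+2/s+A+B)-\chi_s/s+B\eps_s .
\end{align*}
The first two vanish by the definitions of $T$ and $\eps_s$. The third vanishes
by (\ref{i3}), and hence so does the fourth. By (\ref{i2}),
$[w\sigma_a]+[w\sigma_c]=[w^2]=0$. Consequently
\[
[w\sigma_c]=p_a[w\sigma_c]-p_c[w\sigma_a]=-Tp_ap_c\delta K .
\]
Since $\sigma_c-\sigma_a=-\delta w\dot w/(Z_aZ_c)$, this proves (\ref{id}).

\subsection{The case $\cO>0$: the passivity inequality}

We first bound $\cS$ from below. We have
\[
\cS=\av{\sigma_s^2/s}+T\delta(p_c^2\sigma_c^2-p_a^2\sigma_a^2)
+\frac{TN}\rho\av{\sigma_s}^2,\qquad
\av{\sigma_s}^2\le\bar a\av{\sigma_s^2/s}.
\]
By Lemma~2, $-\bar aTN/\rho\le\vartheta:=\kappa\Pi^2/(b^2\rho)$. Since
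$c/b\le1/(2c+1)$ and $\Pi/\rho\le c/(1+c)$,
\[
\vartheta\le\frac43\cdot\frac{2c^2}{(2c+1)^2(1+c)}\le\frac16 .
\]
Also $p_aaT\delta+\vartheta\le\kappa(a-c)/b+\kappa c/b\le S/b=1-1/b$. Therefore
\begin{equation}\label{S}
\cS\;\ge\;\frac{p_a}{ab}\,\sigma_a^2+\frac56\,\frac{p_c}c\,\sigma_c^2 .
\end{equation}

The last term of (\ref{id}) has no definite sign. We remove it by a
multiplicative correction for $w<0$ and an additive one for $w>0$. Let
\[
\ell_0=1+Nw/\rho,\qquad\zeta=\eps_a/Z_a+\eps_c/Z_c .
\]
By Lemma~2(b), $\ell_0\ge3/4$ for $-c<w\le0$. Define $C^1$ functions $E(w)$ and
$G(w)$ by
\[
\begin{array}{lll}
E'=T\psi E/\ell_0,&\quad G=0&\quad(w\le0),\\[2pt]
E=1,&\quad G'=\psi+\bigl(\zeta+n/(\rho Z_c)\bigr)G&\quad(w\ge0).
\end{array}
\]
Assume for now that $A\ne0$. The storage function and the multiplier are
\[
{\mathcal V}=M\Bigl(\frac{E\ell}\Theta+\frac{\rho G}A\Bigr),\qquad
\Phi=\frac{EMh}x=:y^nx^{-1-j}H(w).
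\]

{\em The region $w\le0$.} Here $1/Z_c\ge1/Z_a$, and
\[
\frac\rho A(\ell-\ell_0)=T\av{\sigma_s}-z
=(1+T)\sigma_c-\dot w\Bigl[\frac1{Z_c}+Tp_a\Bigl(\frac1{Z_c}-\frac1{Z_a}\Bigr)\Bigr].
\]
We use (\ref{id}) and maximize over $\dot w$ with $\sigma_c$ fixed:
\[
\frac{\dot{\mathcal V}-\Phi ur}{EM}+\cS
=\frac{\psi\dot w}{\ell_0}\,\frac\rho A(\ell-\ell_0)
\le\frac{\psi Z_c(1+T)^2}{4\ell_0}\,\sigma_c^2 .
\]
Now $\psi Z_c\le p_ap_c(1-\theta)K$. Also $T\le T_1/p_a$, where
$T_1=\kappa c/b\le\min\{\theta,4/9\}$. As $T_1^2<p_a$, it follows that
$p_a(1+T)^2\le(1+T_1)^2\le(1+\theta)^2$. The right-hand side above is thus at
most $C_-\,p_c\sigma_c^2/c$, where
\[
C_-=\tfrac13(1-\theta)(1+\theta)^2(\tfrac32+\theta)
\le\tfrac12+\tfrac56(\theta-\theta^3)<\tfrac56 .
\]

{\em The region $w>0$.} Here we use $\omega=nv-jw-\zeta\dot w$ and
\[
nv-jw=-\frac A\rho\Bigl[ew+(1+bT)\Bigl(\frac{\dot w}{Z_c}-\sigma_c\Bigr)\Bigr].
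\]
Since $G\ge0$, identity (\ref{id}) gives
\[
\frac{\dot{\mathcal V}-\Phi ur}{M}+\cS=-G\bigl[ew-(1+bT)\sigma_c\bigr]
\le\frac{G\,(1+bT)^2}{4ew}\,\sigma_c^2 .
\]
Because $\eps_a\le0$ and $Z_a\le Z_c$,
\[
\zeta+\frac n{\rho Z_c}\le\frac{\eps_a+\eps_c+n/\rho}{Z_c}
=\frac N{\rho Z_c}\le\frac1{\rho(c+w)} .
\]
Moreover $\psi\le\psi_\infty:=p_ap_c(1-\theta)^2Ka/c$. By comparison,
$G\le\psi_\infty w\rho/e$. We also have
\[
\frac{a\rho}{e^2}\le\frac1{1+c},\qquad
(1+bT)^2\le c(1+c)\Bigl(1+\frac{b^2T^2}{c^2}\Bigr),\qquad
\frac{bT}c\le\frac{(1+\theta)a}{\bar a},\qquad p_a\le\frac{\bar a}a .
\]
The expression $\bar a/a+(1+\theta)^2a/\bar a$ decreases with $\bar a$ on
$(0,a]$. So by Lemma~2(a,d), the error is at most $C_+\,p_c\sigma_c^2/c$, where
\[
C_+=\tfrac14(1-\theta)^2(\tfrac32+\theta)\bigl[(1+\theta)^{-2}+(1+\theta)^4\bigr].
\]
Using $(1+\theta)^{-2}\le1-2\theta+3\theta^2$ and expanding, we find
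$4C_+\le3-\theta+\frac{17}2\theta^2-\frac{21}2\theta^3<3.32$ on $[0,1]$. Hence
$C_+<5/6$.

Combining both regions with (\ref{S}), we obtain
\begin{equation}\label{diss}
\dot{\mathcal V}\le\Phi ur-W,\qquad
W=EM\Bigl[\frac{p_a}{ab}\sigma_a^2
+\bigl(\tfrac56-\max C_\pm\bigr)\frac{p_c}c\sigma_c^2\Bigr],
\end{equation}
and so (\ref{loop}). The computation is pointwise in the independent variables
$y,x,w,u$. The expression $\dot{\mathcal V}-\Phi ur$ is a quadratic polynomial in
$u$, with leading coefficient $y^nx^{-2-j}H'(w)$. Hence (\ref{diss}) also gives
$H'\le0$.

The functions $\Phi$ and $W$ depend continuously on $(a,c)$, and the pairs with
$A\neq0$ are dense. A positive signal remains one when the rates are slightly
changed. So (\ref{loop}) and $H'\le0$ hold for $A=0$ as well.

If $W\equiv0$, then $\sigma_a\equiv\sigma_c\equiv0$, so $w\dot w\equiv0$. Since $w$
has mean zero, $w\equiv0$. Then $z\equiv0$, and $y$ is constant. It therefore
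only remains to prove (\ref{ord}).

\subsection{The case $\cO>0$: comparison at equal levels}

Let $X=(D+c)x=(c+w)x$, and use subscripts $\pm$ for values at $t_\pm$. By
Lemma~1, $x_+>x_-$ and $\Lambda:=\log(X_+/X_-)>0$. By Lemma~2, $1+j>0$. If
$w_+\ge w_-$, then (\ref{ord}) follows from $H'\le0$.

So let $w_+<w_-$. Differentiating $H$ gives
\begin{equation}\label{cmp}
\log\frac{\Phi_+}{\Phi_-}=-(1+j)\Lambda+\int_{w_+}^{w_-}\frac{\eta(w)\,dw}{c+w},
\qquad\eta=(c+w)\hat\zeta-j-\Sigma ,
\end{equation}
where
\[
\hat\zeta=\zeta-E'/E,\qquad\Sigma=\frac{p_a(1-\theta)}{Z_a^2h}>0 .
\]
For $w\ge0$ we have $\hat\zeta=\zeta\le0$, by Lemma~2(e). For $w\le0$ we have
\begin{equation}\label{zh}
\ell_0\hat\zeta=B-\Theta-\Theta h\,(S+Lw),\qquad L=3+(k+Ae)/\rho>0 .
\end{equation}
Indeed, for $w\le0$ the exact formula for $(\dot{\mathcal V}-\Phi ur)/(EM)$ found
above is a quadratic form in $(z,\dot w)$. Compute it again from
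\[
\ell=\ell_0-(A/\rho+\Theta)z+\Theta h\dot w,\qquad
\ddot w=\frac ux(r-kv-w)-(S+2w)\dot w .
\]
The coefficient of $\dot w$ at $z=0$ must vanish, and this is (\ref{zh}). The case
$A=0$ follows by continuity.

\medskip
{\em Suppose that $A\ge0$.} We have $(c+w)h\le c$ for $w\le0$, and
$Lc-S\le2c+3-a\le4$. Also $cT/\rho\le1/9$. So for every $w>-c$,
\[
(c+w)\hat\zeta\le\tfrac{16}3c\,\Theta\le\tfrac{16}{27}A\le j .
\]
Thus $\eta\le0$, and (\ref{ord}) holds.

\medskip
{\em Suppose that $A<0$.} This case requires four further steps. Put
\[
\alpha=a-c,\qquad\gamma=c-1,\qquad\bar\theta=1-\theta .
\]

{\em Step 1: the rates are close to one another.}
At $a=2c^2$ one has
\[
R=\frac1c+\frac{(1+c)^2}{2c^2}-\frac{2(3c^2+2c+1)}{c(2c^2+2c+1)}>0 .
\]
For $a\ge2c^2$, the second formula for $R$ gives $\partial R/\partial a\ge4-1-1$.
Hence $a<2c^2$, that is, $d<1$. Now (\ref{O}) gives
\[
0<\frac{\cO}{ac}<2+c-2c^2+\frac{c(2-c)}a ,
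\]
which forces $c<7/5$. It follows that $\alpha<1+4\gamma<13/5$ and
$\bar\theta<0.65$. Next, one has the identity
\[
\Pi R+2\alpha=\cO+\alpha^2+\alpha\gamma(2+7\gamma+2\gamma^2)
+c\gamma(5+9\gamma+2\gamma^2)-\frac{2\Pi}e(\alpha^2+\alpha\gamma+\gamma^2).
\]
Since $2\Pi/e\le1+\gamma/2$, its right-hand side is at least
$\gamma(5+\alpha-\alpha^2/2)\ge0$. Therefore
\begin{equation}\label{small}
c|A|\le\frac{2\bar\theta}{b^2+e},\qquad|j|\le\tfrac43|A|\le\tfrac29\bar\theta .
\end{equation}

{\em Step 2: $c+w_+>1/12$.}
Let $Z=c+w$ and $\Psi=3Z-v-1/4$. By (\ref{dyn}), $\dot Z>-Z(Z+\alpha)$. At a zero
of $\Psi$, using $\alpha<1+4\gamma$, we get
\[
\dot\Psi>3Z^2+(\tfrac34-9\gamma)Z+\tfrac9{16}+\tfrac34\gamma .
\]
This quadratic has negative discriminant for $0\le\gamma\le2/5$. So the periodic
function $\Psi$ has no zeros. Its mean is $3c-1/4$, so $\Psi>0$. As $v_+>0$, the
claim follows.

{\em Step 3: bounds on $\eta$.}
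First let $1/12\le c+w\le c$. Here $\ell_0\ge1$, so (\ref{zh}) gives
$(c+w)\hat\zeta\le cb|\Theta|\le c|A|/3$. By (\ref{small}),
\[
\eta\le\frac{10\,\bar\theta}{3(b^2+e)}-\Sigma .
\]
Now $\bar\theta/\Sigma\le Z_a+Z_a^2/Z_c$, which is a convex function of $w$. It
equals $2$ at $w=0$. At $c+w=1/12$ we have $Z_a\le(1+11\bar\theta)/12$, and the
function is at most $c(1+11\bar\theta)(2+11\bar\theta)/12$. On the other hand,
\[
b^2+e\ge12c+8\alpha=c\Bigl(12+\frac{8\bar\theta}{1-\bar\theta}\Bigr)
\ge\frac{5c}{18}(1+11\bar\theta)(2+11\bar\theta).
\]
(Both sides of the last inequality increase with $\bar\theta$. Compare their
endpoint values on $[0,0.45]$, $[0.45,0.55]$ and $[0.55,0.65]$.) Hence $\eta\le0$
in this range.

For $w\ge0$ we have $\Sigma\ge\bar\theta/(2Z_a)\ge2|j|/Z_a$, so that
$\eta\le|j|(w-a)/(w+a)$. By Step~2, the integral in (\ref{cmp}) is therefore at
most $|j|I$, where
\[
I=\int_{w_+}^{w_-}\frac{\max\{w-a,0\}}{(a+w)(c+w)}\,dw .
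\]

{\em Step 4: $I\le2\Lambda$.}
We may assume $w_->a$. Put $\beta=\dot X/X=u/X-a$, so that
$\dot w=(c+w)(\beta-w)$. At the last critical point of $y$ before $t_-$ we have
$w\le0$. From then until $t_-$, the input $u$ increases, and so
$\dot\beta\ge-\beta(a+\beta)$.

At the last time before $t_-$ at which $w=a$, we have $\dot w\ge0$ and hence
$\beta\ge a$. If $w=a+2\beta$ at a later time up to $t_-$, then $\beta>0$ there,
and
\[
\frac d{dt}(w-2\beta)\le(a+\beta)(2\beta-c-w)<0 .
\]
It follows that $w_-<a+2\beta_-$. In particular $\beta_->0$.

On $[t_-,t_+]$, let $w^0$ and $\beta^0$ solve
\[
\dot w^0=-(a+w^0)(c+w^0),\qquad\dot\beta^0=-\beta^0(a+\beta^0),
\]
with initial values $w_-$ and $\beta_-$. The inequality $w^0<a+2\beta^0$ persists,
because $w^0-2\beta^0$ has negative derivative wherever equality holds. By
(\ref{dyn}), $w\ge w^0$. Moreover $u\ge u_-$ on this interval, and $\beta^0$ is the
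logarithmic derivative of the solution of $\dot X^0=u_--aX^0$ that starts at
$X_-$. Hence $\int\beta^0\,dt\le\Lambda$, and
\[
I\le\int_{t_-}^{t_+}\max\{w^0-a,0\}\,dt\le2\int_{t_-}^{t_+}\beta^0\,dt\le2\Lambda .
\]

By (\ref{cmp}) and (\ref{small}), $\log(\Phi_+/\Phi_-)\le-(1-3|j|)\Lambda<0$. So
(\ref{ord}) holds in all cases, and the Theorem is proved. $\Box$

\section{Hill Functions}\label{s5}

Let $f(y)=V_0+V/(1+y^m)$, with $m\ge1$ and a basal rate $V_0\ge0$. Put
$q=y^m/(1+y^m)$ and $\phi=|f'|^{-1/(1+m)}$. Differentiating twice gives
\[
\frac{y^2\phi''}\phi=\frac{2m(m-1)(1-q)(1+mq)}{(1+m)^2}\ge0 .
\]
Moreover $g=-y^*f'(y^*)/f(y^*)\le mq(y^*)<m$. So
$|f'|^{-1/(1+g)}=\phi^{(1+m)/(1+g)}$ is convex. It is analytic and not constant,
and thus $f$ is admissible.

To prove the Corollary, take $V_0=0$. Then $g=mq(y^*)$ and
$V/\Pi=y^*(1+(y^*)^m)$, so the two inequalities in the Corollary say exactly that
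$g>k$. If they fail, the Theorem excludes periodic solutions. If they hold, the
Jacobian has one negative eigenvalue and a complex pair with positive real
part. Hastings, Tyson and Webster \cite{HTW} proved that the Goodwin model has a
periodic solution whenever its Jacobian has distinct eigenvalues, at least one
of them with positive real part. This completes the proof.

\end{document}
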